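\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{Near-Optimal Length-Constrained Expander Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(h,s)$-length $\phi$-expander decomposition lengthens the edges of a graph so that nodes still within distance $h$ can exchange flow over paths of length $hs$ with congestion about $1/\phi$. Bodwin, Haeupler, Hershkowitz and Tan showed that graphs with $n$ nodes and $m$ edges have such decompositions of size $O(s\cdot m^{2/s})\cdot\phi m$.

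We reduce the size to $O(n^{2/s}(1/s+s/\log n))\cdot\phi m$ for integers $s\le\log n$, and to $O(\log n/s)\cdot\phi m$ for larger $s$. We also prove unconditional lower bounds. They show that the new bound is optimal for every constant $s$ and every $s=\Omega(\log n)$, and optimal up to a factor of $2$ in $s$ throughout. Any asymptotic improvement in the remaining range would beat the Hamming bound for binary linear codes.
\end{abstract}

\section{Introduction}
Length-constrained expander decompositions, introduced by Haeupler, R\"acke and Ghaffari \cite{HRG22}, control the congestion and the length of flows simultaneously. Their applications include:
\begin{itemize}
\item constant-approximate min cost multi-commodity flow in close-to-linear time \cite{HHL24};
\item deterministic constant-approximate distance oracles with worst-case update time $n^\eps$ \cite{HLS24}.
\end{itemize}

Informally, a graph is an \textbf{$(h,s)$-length $\phi$-expander} if nodes within distance $h$ cannot be cheaply pushed to distance more than $hs$. An \textbf{$(h,s)$-length $\phi$-expander decomposition} is a function $C$ on the edges such that adding $hs\cdot C$ to the edge lengths produces such an expander. Its \textbf{length slack} is $s$. Its \textbf{cut slack} is $|C|/(\phi|A|)$, where $|C|$ is the capacity-weighted sum of $C$ and $|A|$ is the total node weight. In the basic case each node is weighted by its degree, and $|A|=2m$. Section~\ref{sec:prelim} has the formal definitions.

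The first bounds on cut slack came from the exponential demand of \cite{HRG22}. For $s\ge100$ and polynomially bounded weights, this method gives cut slack $n^{O(1/s)}$ times a factor of $s\log n$ \cite{HHT23} or $\log n$ \cite{HHL24}. Bodwin, Haeupler, Hershkowitz and Tan \cite{BHHT25} then obtained $O(s\cdot|A|^{2/s})$ for all integers $s\ge2$. They apply sparse cuts until none is left, and bound the total using the arboricity of parallel-greedy graphs. Their arboricity bound, found independently by Popova and Tzalik \cite{PT26}, has the better exponent $2/(s+1)$ for odd $s$. To our knowledge these are the best published existence bounds.

\subsection{Our Contributions}
We improve the cut slack and prove lower bounds that nearly determine it. For $n\ge2$ and real $s\ge2$, let
\[
B(n,s):=\begin{cases}
n^{1/\lfloor (s+1)/2\rfloor}\cdot\left(\dfrac1s+\dfrac{s}{\ln n}\right)&\text{if } s\le\ln n,\\[2ex]
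\dfrac{\ln n}{s}&\text{if } s>\ln n.
\end{cases}
\]

\begin{theorem}[Existence of Decompositions---Simplified]\label{thm:simple}
Let $h\ge1$, $s\ge2$ and $\phi>0$. Every $n$-node graph with edge lengths and capacities has an $(h,s)$-length $\phi$-expander decomposition with cut slack $O(B(n,s))$.
\end{theorem}

\noindent For integer $s$, this improves on \cite{BHHT25} in three ways.
\begin{enumerate}
\item The leading factor $s$ becomes $1/s+s/\ln n$ when $s\le\ln n$. This saves a factor of $\Theta(\min\{s^2,\log n\})$, and the saving is larger still for $s>\ln n$. For example, at $s=\Theta(\log n)$ the cut slack drops from $O(\log n)$ to $O(1)$.
\item The base $|A|$ becomes $n$, or even the number of nodes of positive weight. For dense graphs and constant even $s$, this turns $n^{4/s}$ into $n^{2/s}$. Capacities may be arbitrarily large.
\item The resulting graph routes demands with length $hs$ and congestion exactly $1/\phi$. The general conversion from cuts to flows loses a logarithmic factor (see \cite{HLSW25}).
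\end{enumerate}
Cut slack below $1$ is possible because a cut value of $1/s$ already adds $h$ to the length of an edge.

Let $\kappa^*(n,s)$ be the infimum of the cut slacks that can be guaranteed on all instances with at most $n$ nodes and length slack $s$.

\begin{theorem}[Lower Bounds on Cut Slack]\label{thm:lower}
For all integers $n,s\ge2$,
\[
\kappa^*(n,s)=\Omega\left(\max\left\{B(n,s)/s,\ B(n,2s)\right\}\right).
\]
For each fixed real $s\ge2$, we have $\kappa^*(n,s)=\Omega(n^{1/\lfloor(s+1)/2\rfloor})$. These bounds hold already for simple regular graphs with unit capacities and equal edge lengths.
\end{theorem}

\noindent No girth conjecture is assumed. Together the two theorems give
\[
\kappa^*(n,s)=\Theta\big(n^{1/\lfloor(s+1)/2\rfloor}\big)\ \text{ for constant } s,
\qquad
\kappa^*(n,s)=\Theta\Big(\frac{\log n}{s}\Big)\ \text{ for } s=\Omega(\log n).
\]
We do not determine $\kappa^*$ up to a constant when $s$ is unbounded and $o(\log n)$. For integer $s$ in this range, our bounds differ by a factor of $O(\min\{s,n^{2/s}\})$. Proposition~\ref{prop:barrier} shows that any asymptotic improvement of Theorem~\ref{thm:simple} there would improve the Hamming bound by an unbounded factor in the code length.

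For the upper bound, we do not apply sparse cuts one at a time. Applying a sparse cut pushes pairs to distance $hs$, although pushing them past $h$ would suffice. Instead, each node gets a bounded potential that measures its balls of radii $h,2h,\dots,kh$, where $k\approx s/2$. We choose the length increase that minimizes a multiple of its cost plus the total potential. An infinitesimal step along any sparse cut would lower this objective, so the minimizer has no sparse cut.

Potentials built from smoothed ball sizes go back to \cite{HRG22}. Comparing consecutive balls against geometric thresholds comes from spanner clustering \cite{BS07}, and was used for parallel-greedy graphs in \cite{PT26}. Our contribution is a potential whose levels fit together with no loss in the exponent, along with its first-order analysis.

The lower bounds use Cayley graphs of binary codes. Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV07} used similar Cayley graphs in place of high-girth graphs for rainbow Tur\'an problems. Bodwin and Lopez \cite{BL26} avoid the girth conjecture for degree-fault-tolerant spanners. The hypercube is the standard hard instance for ordinary expander decompositions \cite{AALG18}.

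Theorem~\ref{thm:main} is the general form of Theorem~\ref{thm:simple}, and Appendix~\ref{sec:directed} extends it to directed graphs. As in \cite{BHHT25}, the results are existential. We have not optimized constants.

\section{Preliminaries}\label{sec:prelim}
This section fixes notation and recalls the definitions that we need.

\subsection{Graphs and Codes}
\paragraph{Graphs.} A graph $G=(V,E)$ is undirected and has capacities $U_e\ge0$ and lengths $\ell_e\ge0$. We write $d_\ell$ for its distance function. For $y\in\R_{\ge0}^E$, let $|y|:=\sum_eU_ey_e$, and let $y(Q)$ be the sum of $y$ along a walk $Q$. Paths are simple. We write $a_+:=\max\{a,0\}$.

\paragraph{Codes.} A list $a_1,\dots,a_d\in\F_2^r$ is \emph{$t$-wise independent} if no nonempty set of at most $t$ of its members sums to zero. Equivalently, the list forms a parity-check matrix of a binary linear code with length $d$, redundancy at most $r$ and distance greater than $t$; see \cite{MS77}.

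\subsection{Background on Length-Constrained Expander Decompositions}
We use the definitions of \cite{BHHT25}, which build on \cite{HRG22,HHT24}.

\begin{definition}[Node-Weightings and Demands]
A \emph{node-weighting} is a function $A:V\to\mathbb Z_{\ge0}$ bounded by the capacity-weighted degree, and $|A|:=\sum_vA(v)$. A \emph{demand} is a function $D:V\times V\to\mathbb Z_{\ge0}$, and $|D|:=\sum_{u,v}D(u,v)$. It is \emph{$A$-respecting} if each node $v$ sends at most $A(v)$ and receives at most $A(v)$. It is \emph{$h$-length} if every pair in its support is at distance at most $h$.
\end{definition}
\noindent We assume $|A|>0$. We also assume $D(v,v)=0$, since such demand needs no routing and cannot be separated. When no node-weighting is named, $A$ is the degree.

\begin{definition}[Sparse Cuts]
A \emph{length-constrained cut} is a nonzero $C\in\R_{\ge0}^E$. The graph $G-C_{hs}$ is $G$ with lengths $\ell+hs\cdot C$. The cut is \emph{$(h,s)$-length $\phi$-sparse} with respect to $A$ if there is a nonzero $A$-respecting $h$-length demand $D$ such that $|C|\le\phi|D|$ and every pair in the support of $D$ is at distance more than $hs$ in $G-C_{hs}$.
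\end{definition}

\begin{definition}[Expanders and Decompositions]
A graph with no such sparse cut is an \emph{$(h,s)$-length $\phi$-expander} with respect to $A$. A cut $C$ is an \emph{$(h,s)$-length $\phi$-expander decomposition} with cut slack $\kappa$ if $G-C_{hs}$ is such an expander and $|C|\le\kappa\phi|A|$.
\end{definition}
\noindent Dividing all lengths by $h$ changes none of these notions, so \textbf{all proofs take $h=1$}.

\section{A New Potential for Length-Constrained Cuts}\label{sec:potential}
Fix a real $s\ge2$, an integer $1\le k\le(s+1)/2$, and a set $W$ of $N\ge2$ nodes. We define a potential $\Psi_v$ for each $v\in W$. We then show that moving the lengths along a cut lowers $\Psi_u+\Psi_v$ for every nearby pair $u,v$ that the cut separates.

For each \emph{level} $j\in\{1,\dots,k\}$, let
\[
c_j:=\frac{j(k+1-j)}{2k},\qquad \gamma_j:=c_1\cdots c_j,\qquad f_j(r):=\frac{(j-r)_+^{p_j}}{\gamma_j}\quad\text{for } r\in[0,\infty],
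\]
where $p_j:=j$ for $j<k$ and $p_k:=\max\{1,k-1\}$. The function $f_j$ is a smoothed indicator of a ball of radius $j$. Let $\mu_j$ be minus its right derivative, so $\mu_j(r)=p_j(j-r)^{p_j-1}/\gamma_j$ for $r<j$ and $\mu_j(r)=0$ otherwise. Both $f_j$ and $\mu_j$ are nonincreasing. Note that
\begin{equation}\label{eq:gamma}
c_1=c_k=\tfrac12,\qquad \gamma_j\le k^j,\qquad \gamma_k=\frac{(k!)^2}{(2k)^k}\ge\Big(\frac{k}{2e^2}\Big)^k .
\end{equation}
Next set
\[
b:=1+\frac{8k^2}{\ln N},\qquad R:=\frac{bN^{1/k}}{k},\qquad \psi(x):=\frac{x^{1/(2k)}}{1+x^{1/(2k)}}.
\]
The function $\psi$ is increasing and concave on $(0,\infty)$, with values in $(0,1)$.

\begin{definition}[Potential]
A \emph{profile} is a vector $\mathbf r\in[0,\infty]^W$ with at least one zero entry. Its \emph{volumes} are $x_0(\mathbf r):=1$ and
\[
x_j(\mathbf r):=R^{-j}\sum_{w\in W}f_j(r_w)>0\qquad(1\le j\le k).
\]
Given lengths $\ell$, the profile of $v\in W$ is $\mathbf d_v:=(d_\ell(v,w))_{w\in W}$, and its \emph{potential} is
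\[
\Psi_v(\ell):=\sum_{j=1}^k\psi(x_j(\mathbf d_v))\in[0,k].
\]
\end{definition}

Fix a direction $y\in\R_{\ge0}^E$. Let $\dot d(v,w)$ be the minimum of $y(P)$ over shortest $v$--$w$ paths $P$, or $0$ if no path exists. There are finitely many paths, so $d_{\ell+\tau y}(v,w)=d_\ell(v,w)+\tau\dot d(v,w)$ for small $\tau\ge0$. Hence the right derivative of $\Psi_v(\ell+\tau y)$ at $\tau=0$ equals $-\Delta_v$, where
\begin{equation}\label{eq:Delta}
\Delta_v:=\sum_{j=1}^k\psi'(x_j(\mathbf d_v))\,R^{-j}\sum_{w\in W}\mu_j(d_\ell(v,w))\,\dot d(v,w)\ \ge0 .
\end{equation}
For distinct $u,v$ with $d_\ell(u,v)<s$, we measure how strongly $y$ separates them by
\[
\delta_{\ell,y}(u,v):=\min\left\{\frac{y(P)}{1-\ell(P)/s}\ :\ P\text{ is a $u$--$v$ path with }\ell(P)<s\right\}.
\]
Every $u$--$v$ walk $Q$ contains a $u$--$v$ path, so
\begin{equation}\label{eq:walk}
y(Q)\ge\delta_{\ell,y}(u,v)\cdot(1-\ell(Q)/s).
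\end{equation}

The main result of this section is the following, where $c_0:=e^{-14}/8$.

\begin{lemma}[Progress Lemma]\label{lem:progress}
If $u,v\in W$ are distinct and $d_\ell(u,v)<1$, then
\[
\Delta_u+\Delta_v\ge\frac{c_0}{R}\cdot\delta_{\ell,y}(u,v).
\]
\end{lemma}
\noindent The proof has two parts. A slope lemma bounds the progress at level $j$ in terms of the volume at level $j-1$. A growth lemma shows that these bounds sum to at least a constant for every profile.

\subsection{Slope Lemma}
The exponents $p_j$ and constants $c_j$ were chosen to make the next lemma hold.

\begin{lemma}[Slope Lemma]\label{lem:slope}
For $0\le r<1$ we have $(1-1/s)\,\mu_1(r)\ge1$. For $2\le j\le k$ and $0\le r<j-1$ we have
\[
\Big(1-\frac{2r+1}{s}\Big)\,\mu_j(r+1)\ge f_{j-1}(r).
\]
\end{lemma}
\begin{proof}
The first claim holds because $\mu_1(r)=2$ and $s\ge2$. For the second, $s\ge2k-1$ and $r<k-1$ give
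\[
1-\frac{2r+1}{s}\ge\frac{2(k-1-r)}{2k-1}\ge\frac{k-1-r}{k}.
\]
If $j<k$, then $\mu_j(r+1)=(j/c_j)f_{j-1}(r)$ and $k-1-r>k-j\ge(k+1-j)/2$. The claim follows from the definition of $c_j$.

If $j=k$, then $p_k=p_{k-1}=k-1$ and $c_k=1/2$. Therefore $(k-1-r)\mu_k(r+1)=2(k-1)f_{k-1}(r)$, and the claim follows from $2(k-1)\ge k$.
\end{proof}

\subsection{Growth Lemma}
Fix a profile $\mathbf r$. Write $x_j:=x_j(\mathbf r)$, $z_j:=\ln x_j$ and $Z:=\max_{0\le j\le k}|z_j|$. We first show that if the top volume is very large, then some lower volume is much larger.

\begin{lemma}[Top Level Lemma]\label{lem:top}
We have $z_k\le Z/2+4k$.
\end{lemma}
\begin{proof}
Let $\alpha:=(\ln N)/k$, so that $R=e^\alpha b/k$ and $b\ge8k/\alpha$. For $j\ge1$, let $t_j(w):=NR^{-j}f_j(r_w)$. Then $x_j$ is the average of $t_j$ over $W$. We claim that every $w\in W$ satisfies
\begin{equation}\label{eq:termwise}
t_k(w)^2\le(4e^2)^{2k}\Big(1+\sum_{j=1}^{k-1}t_j(w)\Big).
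\end{equation}
Put $a:=(k-r_w)_+\le k$. By \eqref{eq:gamma},
\[
t_k(w)\le\left(\frac{2e^2\max\{a,1\}}{b}\right)^k.
\]
This proves \eqref{eq:termwise} when $a\le2b$.

Now suppose $a>2b$, so in particular $a>2$. Let $i:=\lfloor a/2\rfloor\ge a/4$ and $j:=k-i$. Then $1\le j<k$ and $j-r_w=a-i>b$. Using $\gamma_j\le k^j$,
\[
t_j(w)\ge e^{\alpha i}\Big(\frac{j-r_w}{b}\Big)^j\ge e^{\alpha a/4}\ge e^{2ka/b}\ge(a/b)^{2k}.
\]
Hence $t_k(w)^2\le(2e^2)^{2k}t_j(w)$, and \eqref{eq:termwise} holds in this case too.

Averaging \eqref{eq:termwise} over $W$ and applying Cauchy--Schwarz gives
\[
x_k^2\le(4e^2)^{2k}\sum_{j=0}^{k-1}x_j\le(4e^2)^{2k}ke^Z.
\]
Take logarithms, and use $k\ln(4e^2)+\frac12\ln k\le4k$.
\end{proof}

\begin{lemma}[Growth Lemma]\label{lem:growth}
Every profile satisfies $\sum_{j=1}^k\psi'(x_j)\,x_{j-1}\ge c_0$.
\end{lemma}
\begin{proof}
With $t=x^{1/(2k)}$ we have $x\psi'(x)=\frac1{2k}\cdot\frac{t}{(1+t)^2}\ge\frac1{8k}\min\{t,1/t\}$. Therefore
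\begin{equation}\label{eq:S}
\sum_{j=1}^k\psi'(x_j)\,x_{j-1}\ge\frac{e^{-Z/(2k)}}{8k}\cdot S,\qquad\text{where } S:=\sum_{j=1}^ke^{z_{j-1}-z_j}.
\end{equation}
For $0\le i<i'\le k$, the AM--GM inequality applied to the terms with $i<j\le i'$ gives
\begin{equation}\label{eq:amgm}
S\ge(i'-i)\exp\Big(\frac{z_i-z_{i'}}{i'-i}\Big).
\end{equation}

Suppose first that $Z\le10k$. Then $z_k\le9k$ by Lemma~\ref{lem:top}. Taking $i=0$ and $i'=k$ in \eqref{eq:amgm} gives $S\ge ke^{-9}$. So \eqref{eq:S} is at least $e^{-14}/8$.

Suppose instead that $Z>10k$, and let $Y:=Z/2-4k>k$. We find $i<i'$ with $z_i-z_{i'}\ge Y$. If some $z_{i'}$ equals $-Z$, take $i=0$. Otherwise some $z_i$ equals $Z$. Then Lemma~\ref{lem:top} gives $z_i-z_k\ge Y>0$, so $i<k$ and we take $i'=k$.

The function $t\mapsto te^{Y/t}$ is decreasing on $(0,Y]$, and $i'-i\le k<Y$. So \eqref{eq:amgm} gives $S\ge ke^{Y/k}=ke^{Z/(2k)-4}$, and \eqref{eq:S} is at least $e^{-4}/8$.
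\end{proof}

\subsection{Completing Our Progress Bound}
\begin{proof}[Proof of Lemma~\ref{lem:progress}]
Write $d:=d_\ell$ and $\delta:=\delta_{\ell,y}(u,v)$. Define a profile by $r_w:=\min\{d(u,w),d(v,w)\}$, and let $x_j$ be its volumes. Since $f_j$ is nonincreasing, $x_j$ is at least both $x_j(\mathbf d_u)$ and $x_j(\mathbf d_v)$. Since $\psi$ is concave, \eqref{eq:Delta} gives
\[
\Delta_u+\Delta_v\ge\sum_{j=1}^k\psi'(x_j)R^{-j}T_j,
\]
where
\[
T_j:=\sum_{w\in W}\Big(\mu_j(d(u,w))\,\dot d(u,w)+\mu_j(d(v,w))\,\dot d(v,w)\Big).
\]
We claim that $T_j\ge\delta R^{j-1}x_{j-1}$ for every $j$.

For $j=1$, keep only the term $w=u$. By \eqref{eq:walk} we have $\dot d(v,u)\ge\delta(1-1/s)$. So Lemma~\ref{lem:slope} gives $T_1\ge\delta$.

For $j\ge2$, consider any $w$ with $r_w<j-1$. Both $d(u,w)$ and $d(v,w)$ are at most $r_w+1$, so both slopes in the term of $w$ are at least $\mu_j(r_w+1)$. Joining the shortest paths that attain $\dot d(u,w)$ and $\dot d(v,w)$ gives a $u$--$v$ walk of length at most $2r_w+1$. By \eqref{eq:walk},
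\begin{equation}\label{eq:two}
\dot d(u,w)+\dot d(v,w)\ge\delta\Big(1-\frac{2r_w+1}{s}\Big).
\end{equation}
By Lemma~\ref{lem:slope}, the term of $w$ is therefore at least $\delta f_{j-1}(r_w)$. The same bound is trivial when $r_w\ge j-1$, because then $f_{j-1}(r_w)=0$. Summing over $w$ proves the claim.

It follows that $\Delta_u+\Delta_v\ge(\delta/R)\sum_j\psi'(x_j)x_{j-1}$, and Lemma~\ref{lem:growth} finishes the proof.
\end{proof}

\section{Existence of Length-Constrained Expander Decompositions}\label{sec:exist}
We now state and prove the general form of our main result.

\begin{theorem}[Existence of Decompositions]\label{thm:main}
Let $G$ be a graph with edge lengths, capacities and node-weighting $A$. Let $h\ge1$, $s\ge2$ and $\phi>0$. For any integers $N\ge\max\{2,|\supp A|\}$ and $1\le k\le(s+1)/2$, there is an $(h,s)$-length $\phi$-expander decomposition $C$ with respect to $A$ with cut slack
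\[
O\left(\frac{N^{1/k}}{s}\Big(1+\frac{k^2}{\ln N}\Big)\right).
\]
Moreover, every $A$-respecting demand that is $h$-length in $G-C_{hs}$ can be routed there on paths of length at most $hs$, with at most $U_e/\phi$ flow on each edge $e$.
\end{theorem}

\noindent Theorem~\ref{thm:simple} is the case $N=n$. If $s\le\ln n$, take $k=\lfloor(s+1)/2\rfloor$. Otherwise take $k=\lceil(\ln n)/4\rceil\le s/4+1\le(s+1)/2$, for which $n^{1/k}\le e^4$.

\begin{proof}
Choose a set $W\supseteq\supp A$ of exactly $N$ nodes, adding isolated nodes if necessary. We use the potentials of Section~\ref{sec:potential}.

\paragraph{Choosing the lengths.} Let $\lambda:=c_0/(4R\phi)$. For $\xi\in\R_{\ge0}^E$, define
\[
F(\xi):=\lambda|\xi|+\sum_{v\in W}A(v)\,\Psi_v(\ell+\xi).
\]
The potentials depend only on the values $\min\{d_{\ell+\xi}(v,w),k\}$. So lowering any $\xi_e>k$ to $k$ does not increase $F$. As $F$ is continuous and $[0,k]^E$ is compact, $F$ has a global minimizer $\xi$. From $\lambda|\xi|\le F(\xi)\le F(0)\le k|A|$ we get
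\begin{equation}\label{eq:size}
|\xi|\le\frac{4}{c_0}\cdot bN^{1/k}\cdot\phi|A|.
\end{equation}

Let $\ell^*:=\ell+\xi$. We add a further $\eps>0$ to every edge to handle pairs at distance exactly $1$, and call the resulting lengths $\ell'$. Choose $\eps$ so small that $\eps\sum_eU_e\le\phi|A|$, and that each of the finitely many paths with $\ell^*(P)<s$ satisfies
\begin{equation}\label{eq:eps}
1-\ell'(P)/s\ge\tfrac12\big(1-\ell^*(P)/s\big).
\end{equation}
Our decomposition is $C:=(\ell'-\ell)/s$, so $G-C_{s}$ has lengths $\ell'$. By \eqref{eq:size}, its cut slack is $O(bN^{1/k}/s)$, which is the claimed bound.

\paragraph{Using optimality.} Let $D$ be $A$-respecting and $1$-length under $\ell'$, and let $y\in\R^E_{\ge0}$. Every pair in the support of $D$ lies in $W$ and is at distance less than $1$ under $\ell^*$. Let $\Delta_v$ be as in \eqref{eq:Delta} for lengths $\ell^*$ and direction $y$.

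The right derivative of $F$ at $\xi$ in direction $y$ is nonnegative, so $\sum_vA(v)\Delta_v\le\lambda|y|$. By Lemma~\ref{lem:progress}, and because $D$ is $A$-respecting,
\[
\frac{c_0}{R}\sum_{u,v}D(u,v)\,\delta_{\ell^*,y}(u,v)\le\sum_{u,v}D(u,v)(\Delta_u+\Delta_v)\le2\sum_vA(v)\Delta_v\le2\lambda|y|.
\]
Here and below, sums over pairs run over the support of $D$. By \eqref{eq:eps} we have $\delta_{\ell',y}\le2\delta_{\ell^*,y}$ on these pairs. Substituting the value of $\lambda$ gives
\begin{equation}\label{eq:dual}
\sum_{u,v}D(u,v)\,\delta_{\ell',y}(u,v)\le|y|/\phi .
\end{equation}

\paragraph{No sparse cuts.} Suppose that $D\neq0$ and that a cut $y$ pushes every pair of $D$ to distance more than $s$. Then every path $P$ joining such a pair has $\ell'(P)+s\,y(P)>s$, so $\delta_{\ell',y}(u,v)>1$. Now \eqref{eq:dual} gives $|y|>\phi|D|$. Hence $G-C_s$ has no $\phi$-sparse cut.

\paragraph{Routing.} Let $\mathcal P_{uv}$ be the set of $u$--$v$ paths with $\ell'(P)<s$. By Farkas' lemma, $D$ can be routed on these paths with edge loads at most $U_e/\phi$ if and only if
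\[
\sum_{u,v}D(u,v)\min_{P\in\mathcal P_{uv}}y(P)\le|y|/\phi\qquad\text{for all } y\in\R_{\ge0}^E.
\]
This follows from \eqref{eq:dual}, since $\min_{P\in\mathcal P_{uv}}y(P)\le\delta_{\ell',y}(u,v)$.
\end{proof}

\section{New Lower Bounds on Cut Slack}\label{sec:lower}
We first turn any binary linear code into a hard instance. Three classical codes then give Theorem~\ref{thm:lower}.

\subsection{Code Lemma}
\begin{lemma}[Code Lemma]\label{lem:code}
Let $t>s\ge2$ with $t$ an integer, and let $a_1,\dots,a_d\in\F_2^r$ be $t$-wise independent. Then
\[
\kappa^*(2^r,s)\ge\frac{d}{8s}\Big(1-\frac st\Big).
\]
\end{lemma}
\begin{proof}
Let $n:=2^r$. Let $G$ have node set $\F_2^r$ and edge set $M_1\cup\dots\cup M_d$, where $M_i$ is the perfect matching that joins each $u$ to $u+a_i$. The $a_i$ are nonzero and distinct, so $G$ is simple and $d$-regular. Give every edge capacity $1$ and length $\ell_0:=(1+s/t)/2<1$. Take $A\equiv d$ and $\phi:=1/d$, so that $\phi|A|=n$.

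Consider a path from $u$ to $u+a_i$ that avoids $M_i$. The generators that it uses an odd number of times, together with $a_i$, form a nonempty zero-sum set. So the path has at least $t$ edges, and its length is at least $t\ell_0>s$.

Let $C$ be any $(1,s)$-length $\phi$-expander decomposition. Call an edge \emph{short} if its length in $G-C_s$ is at most $1$. Suppose that more than $n/4$ edges of some $M_i$ are short. Put demand $d$ in both directions on each of them. This demand $D$ is $A$-respecting and $1$-length in $G-C_s$, and $\phi|D|>n/2$.

Now apply the indicator of $M_i$, which is a cut of size $n/2$. A path that uses $M_i$ then has length at least $s+\ell_0$. A path that joins a pair of $D$ and avoids $M_i$ already had length more than $s$. So this cut is $\phi$-sparse in $G-C_s$, a contradiction.

Each $M_i$ therefore has at least $n/4$ edges that are not short, and each such edge has $sC(e)>1-\ell_0$. Hence
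\[
|C|\ge d\cdot\frac n4\cdot\frac{1-\ell_0}{s}=\frac{d}{8s}\Big(1-\frac st\Big)\cdot\phi|A|.\qedhere
\]
\end{proof}
\noindent The lemma also applies if expansion is defined by routing, since every routing of $D$ on paths of length at most $s$ overloads an edge of $M_i$.

\subsection{Completing Our Lower Bounds}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $r:=\lfloor\log_2n\rfloor$, so that $n/2<2^r\le n$.

\paragraph{Hypercubes.} A basis of $\F_2^r$ is $t$-wise independent for every $t$. With $t=\lceil2s\rceil$, Lemma~\ref{lem:code} gives
\[
\kappa^*(n,s)\ge\frac{r}{16s}=\Omega\Big(\frac{\ln n}{s}\Big).
\]
If $s\ge(\ln n)/8$, then $B(n,s)$ and $B(n,2s)$ are both $O((\ln n)/s)$, and we are done. So assume $s<(\ln n)/8$. Then $r\ge\ln n>8s$.

\paragraph{BCH codes.} Let $1\le q\le2s$ be an integer, and let $\nu:=\lfloor(r-1)/q\rfloor\ge1$. Consider the vectors
\[
(1,\theta,\theta^3,\dots,\theta^{2q-1})\in\F_2\times\F_{2^\nu}^{\,q},\qquad\theta\in\F_{2^\nu}.
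\]
They have at most $r$ binary coordinates, and there are $d=2^\nu\ge n^{1/q}/8$ of them.

They are $(2q+1)$-wise independent, by the usual argument. Suppose a set $T\subseteq\F_{2^\nu}$ with $|T|\le2q+1$ indexes a zero sum. The first coordinate shows that $|T|$ is even, so $|T|\le2q$. The other coordinates and their repeated squares give $\sum_{\theta\in T}\theta^i=0$ for $1\le i\le2q$. By the Vandermonde determinant, $T$ has no nonzero element. Being of even size, $T$ is empty.

For fixed real $s$, take $q=\lfloor(s+1)/2\rfloor$. Then $2q+1>s$, and Lemma~\ref{lem:code} gives $\kappa^*(n,s)=\Omega(n^{1/q})$ with a constant depending on $s$.

From now on $s$ is an integer. Let $k:=\lceil s/2\rceil$, $J:=\lfloor k^2/\ln n\rfloor\le k$ and $q:=k+J$. Then
\[
n^{1/q}\ge\frac{n^{1/k}}{e}\qquad\text{and}\qquad 1-\frac{s}{2q+1}\ge\frac{J+1}{5k}\ge\frac{1+k^2/\ln n}{10k}.
\]
Also $B(n,s)\le4n^{1/k}(1+k^2/\ln n)/s$. By Lemma~\ref{lem:code}, any $(2q+1)$-wise independent list of $d$ vectors in $\F_2^r$ therefore yields
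\begin{equation}\label{eq:transfer}
\kappa^*(n,s)\ge\frac{d}{320\,k\,n^{1/k}}\cdot B(n,s).
\end{equation}
The list above has $d\ge n^{1/k}/(8e)$, so $\kappa^*(n,s)=\Omega(B(n,s)/s)$.

\paragraph{Gilbert--Varshamov codes.} Let $J':=\lfloor s^2/\ln n\rfloor\le s$ and $q':=s+J'\le r$. Build a list by repeatedly adding a vector of $\F_2^r$ that is not a sum of at most $q'$ earlier vectors. The list is $(q'+1)$-wise independent. When the process stops, its $d$ vectors span $\F_2^r$, so $d\ge r\ge q'$. Moreover,
\[
2^r\le\sum_{i\le q'}\binom di\le(ed/q')^{q'}.
\]
Since $n^{1/q'}\ge n^{1/s}/e$, this gives $d\ge sn^{1/s}/(2e^2)$. Finally, $1-s/(q'+1)\ge(J'+1)/(3s)$, so Lemma~\ref{lem:code} gives
\[
\kappa^*(n,s)=\Omega\left(\frac{n^{1/s}}{s}\Big(1+\frac{s^2}{\ln n}\Big)\right)=\Omega(B(n,2s)).\qedhere
\]
\end{proof}

\subsection{The Remaining Gap}
For integer $s$ we have $B(n,s)=O(n^{2/s}\ln n/s)$. So the BCH and hypercube bounds leave a gap of $O(\min\{s,n^{2/s}\})$, which is always $O(\log n/\log\log n)$. The next proposition relates this gap to coding theory.

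\begin{proposition}\label{prop:barrier}
Let $n=2^r$, and let $s$ be an integer with $2\le s<(\ln n)/8$. Put $k=\lceil s/2\rceil$ and $q=k+\lfloor k^2/\ln n\rfloor$. If $\kappa^*(n,s)\le\eta\cdot B(n,s)$, then every binary linear code with redundancy $r$ and distance at least $2q+2$ has length
\[
d\le900\,\eta\cdot q\,2^{r/q}.
\]
\end{proposition}
\begin{proof}
The columns of a parity-check matrix are $(2q+1)$-wise independent. By \eqref{eq:transfer}, we have $d\le320\eta kn^{1/k}\le320e\,\eta\, qn^{1/q}$.
\end{proof}

\noindent The Hamming bound $\sum_{i\le q}\binom di\le2^r$ permits lengths of order $q2^{r/q}$. A bound with $\eta=o(1)$ would beat it by an unbounded factor, and we know of no such result. Conversely, codes of length $\Omega(q2^{r/q})$ would make Theorem~\ref{thm:simple} tight at these parameters, by \eqref{eq:transfer}.

\appendix
\section{Directed Decompositions via Round-Trip Distances}\label{sec:directed}
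Haeupler, Long, Saranurak and Wang \cite{HLSW25} proved that length-constrained expander decompositions exist in directed graphs for symmetric demands. Our bound carries over to that setting. In a directed graph, call a demand $h$-length if $d(u,v)\le h$ and $d(v,u)\le h$ for every pair $(u,v)$ in its support. Separation and routing refer to directed paths from $u$ to $v$.

\begin{theorem}
With these conventions, Theorem~\ref{thm:main} holds for directed graphs.
\end{theorem}
\begin{proof}
Define profiles using the symmetric distance $\rho(v,w):=(d(v,w)+d(w,v))/2$. In \eqref{eq:Delta}, replace $d$ by $\rho$, and replace $\dot d$ by $\dot\rho(v,w):=(\dot d(v,w)+\dot d(w,v))/2$. Lemmas~\ref{lem:slope}, \ref{lem:top} and \ref{lem:growth} do not involve the graph, so they are unaffected.

For the progress lemma, assume $d(u,v)<1$ and $d(v,u)<1$, and let $r_w:=\min\{\rho(u,w),\rho(v,w)\}$. Both $\rho(u,w)$ and $\rho(v,w)$ are at most $r_w+1$. The inequalities $d(w,v)\le d(w,u)+1$ and $d(u,w)\le1+d(v,w)$ give
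\[
d(u,w)+d(w,v)\le2r_w+1.
\]
We also have
\[
\dot\rho(u,w)+\dot\rho(v,w)\ge\tfrac12\big(\dot d(u,w)+\dot d(w,v)\big)\qquad\text{and}\qquad\dot\rho(v,u)\ge\tfrac12\dot d(u,v).
\]
So \eqref{eq:two} and the bound on $T_1$ hold with $\delta/2$ in place of $\delta$. Hence Lemma~\ref{lem:progress} holds with $c_0/2$ in place of $c_0$.

The proof in Section~\ref{sec:exist} now applies with $\lambda$ halved. The minimizer is taken over $[0,2k]^E$, since the potentials depend only on distances truncated at $2k$.
\end{proof}

\end{document}
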